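\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Sc}{{\mathcal S}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\be}{{\mathbf e}}
\newcommand{\im}{{\rm i}}
\numberwithin{equation}{section}

\begin{document}

\title{The Darboux and Birkhoff steps near solitons\\ for an arbitrary Lie group of symmetries}
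\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct Darboux coordinates and Birkhoff normal forms near solitary waves of Hamiltonian PDEs, for any Lie group of linear symmetries with possibly unbounded generators and compact stabilizer. One change of coordinates, defined in the energy space, normalizes all orders. The normal form is exact along a symplectic manifold of solitary waves. Without such a manifold it holds up to flat terms, which in general cannot be removed.
\end{abstract}

\section{Introduction}

The purpose of this paper is to carry out, for an arbitrary Lie group of symmetries, the Darboux and Birkhoff steps that Cuccagna \cite{Cu0} established for Abelian groups. These steps come from the proofs of asymptotic stability in \cite{Cu2,Cu1,Ba,BC}. Near a solitary wave, a solution splits into the parameters of the wave, finitely many discrete modes $z$, and a continuous mode $f$. The first step makes these coordinates canonical. The second erases from the Hamiltonian the nonresonant monomials of degree at most one in $f$. The momentum $\varrho=\Pi(f)$ of the radiation does not decay in time, so the monomials must be erased for all small $\varrho$. Both steps must also keep the equation semilinear.

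Theorems 6.4 and 6.5 of \cite{Cu0} achieve this for Abelian groups, at fixed momentum, to a finite order and in weighted Sobolev spaces of high index. The non-Abelian case is left open there, with the Dirac equation without symmetry constraints as the motivating example. Bambusi \cite{Ba} treats Abelian groups in the energy space; see also \cite{BM}. Comech and Cuccagna \cite{CC} treat a system with group $\R^3\times\T\times SU(2)$, whose non-commuting generators are bounded. In finite dimensions the Darboux step for general groups is the Marle--Guillemin--Sternberg normal form \cite{Ma,GS,BL}, and a recent treatment of the Birkhoff step is \cite{LZ}. In a much wider infinite dimensional setting, Diez and Rudolph \cite{DR} normalize the momentum map but not the symplectic form.

Let $G$ be a finite dimensional Lie group of linear symmetries and $\Phi$ a solitary wave with compact stabilizer. We prove the following.
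\begin{itemize}
\item The Marle--Guillemin--Sternberg form of both the symplectic form and the momentum map holds near $\Phi$ in the energy space (Theorem \ref{th:darboux}). The new system is semilinear and is satisfied by finite energy solutions (Theorem \ref{th:dyn}).

\item If $\Phi$ lies on a symplectic manifold of solitary waves, one change of coordinates gives the Birkhoff normal form at every order, for all nearby momenta and all small $\varrho$ (Theorem \ref{th:main}, case (I)). The Lagrange multipliers need not be central. We make no assumption on the kernel of the linearization, and its eigenvalues may be complex, non-semisimple or rationally dependent.

\item Without such a manifold the same holds up to terms vanishing to infinite order (Theorem \ref{th:main}, case (II)). These terms cannot be removed in general (Proposition \ref{pr:sharp}).

\item All coefficients are Schwartz functions on one fixed neighborhood. In \cite{Ba,BM} the neighborhood depends on the regularity required, and \cite[Remark 2.10]{Cu0} doubts that the coefficients can be Schwartz for $\varrho\neq0$.
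\end{itemize}

Like \cite{Cu0}, we do not treat dispersion or the Fermi Golden Rule, and we prove no stability theorem. Our resolvent condition replaces hypothesis (L7) of \cite{Cu0}. We do not claim that (L7) implies it in the abstract, but it is automatic for the equations considered there (Lemma \ref{lem:elliptic}).

A few words about the proofs. In \cite{Cu0,Ba} the Birkhoff step uses generating functions depending on $\varrho$. For a non-Abelian group the components of $\varrho$ do not Poisson commute, and the homological equation in general acquires derivatives in $\varrho$. We avoid this by reversing the two steps. The normal form is achieved first on a finite dimensional symplectic manifold of profiles, where $\varrho$ does not appear. Then a Darboux theorem extends the profile to a canonical chart. Its homotopy is split in two parts, chosen so that neither creates nonresonant terms.

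Several ingredients are borrowed. The symbols, and the way flows are integrated in Lemma \ref{lem:flow}, adapt those of \cite{Ba,Cu0}. Our profiles are a canonical and equivariant version of the refined profiles of Cuccagna and Maeda \cite{CM}. The forms in Sect.~\ref{sec:darboux} are minimal coupling forms \cite{GLS}, to which we apply Moser's method.

\section{Set up}\label{sec:setup}

\begin{itemize}
\item For $k\in\Z$, $\Sigma_k=\Sigma_k(\R^n,\R^{2N})$ has norm $\|(1-\Delta+|x|^2)^{k/2}u\|_{L^2}$. We set $\Sc=\cap_k\Sigma_k$ and $\Sc'=\cup_k\Sigma_k$. A map into $\Sc$ is smooth if it is smooth into every $\Sigma_k$. Spaces are complexified when needed.

\item $J$ is an invertible antisymmetric matrix and $\Omega=\langle J^{-1}\cdot,\cdot\rangle$. The Hamiltonian field of $F$ is given by $\Omega(X_F,\cdot)=dF$, and $A^\dagger$ is given by $\Omega(Au,v)=\Omega(u,A^\dagger v)$. We have $\Omega=-d\theta$ for $\theta=\frac12\Omega(dU,U)$.

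\item A family of operators $A(a)$, with $a$ in a finite dimensional manifold, is \emph{regular} if for all $j,l$ there is $k$ such that $A$ and $A^\dagger$ are $C^j$ with values in $B(\Sigma_k,\Sigma_l)$. It is \emph{smoothing} if it is $C^\infty$ with values in $B(\Sigma_{-k},\Sigma_k)$ for all $k$. The regular families form an algebra, in which the smoothing ones are a two-sided ideal.
\end{itemize}

\begin{lemma}\label{lem:kato}
{\rm(1)} If $C$ is smoothing and $\|C\|_{B(L^2,L^2)}<1$, then $(1+C)^{-1}-1$ and $(1+C)^{-1/2}-1$ are smoothing. Hence, if $A$ and $A^{-1}$ are regular and $C$ is smoothing and vanishes at $a_0$, then $(A+C)^{-1}-A^{-1}$ exists and is smoothing near $a_0$.

{\rm(2)} Let $P_i(a)$ be finitely many mutually annihilating projections with sum $1$, all but one smoothing. Suppose that $\dagger$ and complex conjugation permute them, independently of $a$. Put
\[
Z=\sum_iP_i(a)P_i(a_0),\qquad T=Z(Z^\dagger Z)^{-1/2}.
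\]
Near $a_0$ the operator $T$ is real and symplectic, $T-1$ is smoothing, $T(a_0)=1$, and $P_i(a)T(a)=T(a)P_i(a_0)$.
\end{lemma}

\proof Both functions of $C$ in (1) have the form $1+cC+C\,r(C)\,C$, where the power series $r$ converges in $B(L^2,L^2)$. In (2), $Z-1$ is smoothing and vanishes at $a_0$, and $P_i(a)Z=ZP_i(a_0)$. The operator $Z^\dagger Z=\sum_iP_i(a_0)P_i(a)P_i(a_0)$ commutes with each $P_i(a_0)$. The claims follow from (1). \qed

\medskip
This is a symplectic version of the intertwining operator of \cite[Ch.~I]{Ka}. Being given by a formula, it respects all symmetries of the $P_i$.

We study the system $\dot U=X_E(U)$ under the following hypotheses.
\begin{itemize}
\item[(A1)] A finite dimensional Lie group $G$ acts linearly on $\Sc'$ and preserves $\Omega$. The action is strongly continuous on each $\Sigma_k$. There is $d$ such that the generators $\xi\in\fg$ belong to $B(\Sigma_k,\Sigma_{k-d})$ for all $k$.
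\item[(A2)] $E$ is $G$-invariant, and for all $j,l$ there is $k$ with $X_E\in C^j(\Sigma_k,\Sigma_l)$.
\end{itemize}
By Taylor's formula,
\begin{equation}\label{eq:loss}
g\mapsto g\ \text{ is $C^j$ from $G$ to }B(\Sigma_k,\Sigma_{k-(j+1)d}).
\end{equation}
The momentum map is $\langle\Pi(U),\xi\rangle=\Pi_\xi(U)=\frac12\Omega(\xi U,U)$. It satisfies $\Pi(gU)=g\cdot\Pi(U)$, where the dot denotes the coadjoint action.
\begin{itemize}
\item[(A3)] The \emph{energy space} $\X$ is a Banach space with continuous inclusions $\Sigma_{k_0}\subset\X\subset\Sigma_{-k_0}$, in which $\Sc$ is dense and $G$ acts strongly continuously. The map $\Pi$ is continuous on $\X$ and $E\in C^1(\X,\R)$.
\end{itemize}
Any $\Sigma_k$ with $k$ large will do. For the NLS one takes $\X=H^1$.
\begin{itemize}
\item[(B)] $\Phi\in\Sc$ satisfies $X_E(\Phi)=\lambda_0\Phi$ with $\lambda_0\in\fg$. The identity component $K$ of its stabilizer is compact.
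\end{itemize}
By averaging we may take $\lambda_0$ to be $K$-invariant. We set $\mu=\Pi(\Phi)$.

\subsection{The linearization}

The operator $\Hc=X_E'(\Phi)-\lambda_0$ commutes with $K$, and $\Hc^\dagger=-\Hc$. We consider two alternative situations.
\begin{itemize}
\item[(I)] \emph{There is a symplectic manifold of solitary waves.} That is, for a ball $\mathbb B$ in a finite dimensional representation of $K$, there are smooth $G$-equivariant maps $m\mapsto\Phi_m\in\Sc$ and $m\mapsto\lambda(m)\in\fg$ on $M_0=G\times_K\mathbb B$, equal to $\Phi$ and $\lambda_0$ at $m_0=[1,0]$. They satisfy $X_E(\Phi_m)=\lambda(m)\Phi_m$, and the pullback of $\Omega$ to $M_0$ is nondegenerate.

\item[(II)] \emph{No such manifold is given.} The multiplier $\lambda_0$ is ${\rm Ad}(G)$-invariant, and $\fg\Phi$ lies in a finite dimensional symplectic subspace $V_d\subset\Sc$ invariant under $\Hc$ and $K$.
\end{itemize}
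The condition on $\lambda_0$ in (II) is met by replacing $G$ with the centralizer of $\lambda_0$, as in \cite{GSS}.

In case (I) set $\Hc_m=X_E'(\Phi_m)-\lambda(m)$. Differentiating $X_E(\Phi_m)=\lambda(m)\Phi_m$, we see that $\Hc_m$ preserves the tangent space at $\Phi_m$. Let $V_0$ be the tangent space at $\Phi$. Fix any finite dimensional symplectic subspace $V_1\subset\Sc$ which is $\Omega$-orthogonal to $V_0$ and invariant under $\Hc$ and $K$. Put $V_d=V_0\oplus V_1$.

In case (II) let $V_0$ be the generalized kernel of $\Hc$ in $V_d$, and let $V_1$ be the sum of the other generalized eigenspaces in $V_d$. Both are symplectic, and $\fg\Phi\subset\ker\Hc\cap V_d\subset V_0$. Let $\mathbb B$ be a small ball in a $K$-invariant complement of $\fg\Phi$ in $V_0$. We put $M_0=G\times_K\mathbb B$, $\Phi_{[g,b]}=g(\Phi+b)$ and $\Hc_m=\Hc$. Again $M_0$ is symplectic, but its points need not be solitary waves.

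In both cases $P_d$ is the $\Omega$-orthogonal projection onto $V_d$. We set $P_c=1-P_d$, $V_c=P_c\Sc$ and $L=\Hc|_{V_1}$.

\begin{definition}\label{def:sigma}
The closed set $\sigma_c\subset\C$ is defined as follows: $\zeta_0\notin\sigma_c$ if, for $(m,\zeta)$ near $(m_0,\zeta_0)$, the operator $P_c(\Hc_m-\zeta)P_c+P_d$ has an inverse which is a regular family.
\end{definition}
In case (I), and only there, we assume:
\begin{itemize}
\item[(L)] No eigenvalue of $L$ belongs to $\sigma_c$.
\end{itemize}
For differential operators $\sigma_c$ is contained in the usual spectrum, and (L) only restricts the choice of $V_1$.

\begin{lemma}\label{lem:elliptic}
Let $\Hc_m$ be a differential operator of order $o$, whose coefficients depend smoothly on $m$ in the space of functions with all derivatives bounded.

{\rm(1)} If $\Hc-\zeta_0:P_cH^o\to P_cL^2$ is bijective, then $\zeta_0\notin\sigma_c$.

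{\rm(2)} In case {\rm(I)}, consider $\Hc$, with domain $H^o$, on the $\Omega$-orthogonal complement of $V_0$ in $L^2$. Take any finite set of isolated eigenvalues of finite multiplicity, symmetric under $\zeta\to-\zeta$ and $\zeta\to\bar\zeta$. Its Riesz subspace can be taken as $V_1$, and then {\rm(L)} holds.
\end{lemma}

\proof We use the commutator argument of \cite{Be}. The operator $A=P_c(\Hc_m-\zeta)P_c+P_d$ is $\Hc_m-\zeta$ plus a smoothing family. It is invertible from $H^o$ to $L^2$ for $(m,\zeta)$ in a neighborhood $\mathcal N$ of $(m_0,\zeta_0)$. Let $\tau u(x)=e^{\im b\cdot x}u(x-a)$. Then $\tau A\tau^{-1}$ is smooth in $(a,b,m,\zeta)$ with values in $B(H^o,L^2)$. Hence $\tau A^{-1}\tau^{-1}$ is smooth with values in $B(L^2,L^2)$, for $(m,\zeta)\in\mathcal N$. Differentiating in $(a,b)$, we find that all iterated commutators of $A^{-1}$ with the $x_j$ and the $\partial_{x_j}$ are bounded in $L^2$ and smooth on $\mathcal N$. So $A^{-1}\in C^\infty(\mathcal N,B(\Sigma_k,\Sigma_k))$ for every $k\ge0$. The same argument applies to the adjoint, which proves (1).

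By (1) with $V_1=0$, the Riesz projection in (2) preserves $\Sc$. It has finite rank, so its range lies in $\Sc$ by density. It is real, equals its $\dagger$-adjoint and commutes with $K$. Thus its range can be taken as $V_1$, and (L) follows from (1). \qed

\subsection{The model and the profiles}

Fix a $K$-invariant splitting $\fg=\fk\oplus\fm\oplus\fq$, where $\fk$ is the Lie algebra of $K$ and $\fk\oplus\fm$ is the isotropy algebra of $\mu$. Put $\fp=\fm\oplus\fq$. The splitting embeds $\fk^*$ and $\fm^*$ in $\fg^*$.

Let $(V,\Omega)$ be a symplectic representation of $K$, with momentum $\langle\Pi_K(v),\eta\rangle=\frac12\Omega(\eta v,v)$. On $G\times\fm^*\times V$, with variables $(g,\nu,v)$ and with $\xi=g^{-1}dg$, set
\begin{equation}\label{eq:model}
p=\mu+\nu+\Pi_K(v),\qquad \theta_V=\langle p,\xi\rangle+\tfrac12\Omega(dv,v).
\end{equation}
Since $\mu$ vanishes on $\fk$, this form descends to $M(V)=G\times_K(\fm^*\times V)$. For $\omega_V=-d\theta_V$ we have
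\begin{equation}\label{eq:omega}
\omega_V(X_1,X_2)=\langle\dot p_2,\xi_1\rangle-\langle\dot p_1,\xi_2\rangle+\langle p,[\xi_1,\xi_2]\rangle+\Omega(\dot v_1,\dot v_2).
\end{equation}
This is nondegenerate near $(\nu,v)=0$. Every tangent vector of $M(V)$ has a unique representative with $\xi\in\fp$.

We write $\alpha\simeq\alpha'$ if two 1-forms differ by the differential of a $G$-invariant function. If $\Psi$ is equivariant and $\Psi^*\theta\simeq\theta_V$, then $\Psi^*\Omega=\omega_V$. Evaluating both 1-forms on the generators of $G$ also gives $\Pi\circ\Psi=g\cdot p$.

We use the finite dimensional Marle--Guillemin--Sternberg theorem \cite{Ma,GS,BL}, in the form recalled in \cite[Sect.~2]{RT}:

\smallskip
\emph{Let $G$ act properly on a finite dimensional symplectic manifold with an equivariant momentum map, and let $m_0$ have stabilizer $K$ and momentum $\mu$. For some finite dimensional symplectic representation $W$ of $K$, an invariant neighborhood of $m_0$ is equivariantly symplectomorphic to a neighborhood of the zero section of $(M(W),\omega_W)$. The point $m_0$ corresponds to $[1,0,0]$ and the momentum map to $g\cdot p$.}

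\smallskip
We identify $M_0$ locally with $M(W)$ in this way. We write $y=(\nu,w)\in\fm^*\times W$, and $\Phi_y$, $\lambda(y)$, $\Hc_y$ for the values at $[1,y]$. The pullback of $\theta$ and $\theta_W$ differ by a closed invariant form vanishing along the orbits. Integrating it radially in $y$, we get
\begin{equation}\label{eq:M0}
(m\mapsto\Phi_m)^*\theta\simeq\theta_W .
\end{equation}

Now let $z\in V_1$ and $s=(y,z)\in Y=\fm^*\times W\times V_1$. Put $M=M(W\times V_1)$, with forms $\theta_M$ and $\omega_M$. Objects on $M$ are defined for $s$ near $0$. An equivariant map $\phi:M\to\Sc$ is identified with the $K$-equivariant map $s\mapsto\phi([1,s])$.

Suppose that $\phi$ is an immersion with $\phi(0)=\Phi$ and with tangent space $V_d$ at $s=0$. Let $P_\phi(s)$ be the $\Omega$-orthogonal projection whose kernel is the tangent space at $\phi(s)$. Let $T_\phi(s)$ be the operator of Lemma \ref{lem:kato} for the pair $P_\phi$, $1-P_\phi$. It maps $V_c$ onto the range of $P_\phi(s)$. We set
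\begin{equation}\label{eq:ER}
E_\phi=E\circ\phi,\qquad R_\phi(s)=T_\phi(s)^{-1}P_\phi(s)X_E(\phi(s))\in V_c .
\end{equation}

\begin{definition}
Such a map $\phi$ is a \emph{profile} if $\phi^*\theta\simeq\theta_M$.
\end{definition}

Profiles are constructed in Sect.~\ref{sec:spec}. For a profile,
\begin{equation}\label{eq:split}
X_E(\phi)=d\phi\,X_{E_\phi}+T_\phi R_\phi .
\end{equation}

\begin{lemma}\label{lem:coupling}
Let $\phi$ be a profile and, for $f\in V_c$, let $\Psi_0(g,s,f)=g(\phi(s)+T_\phi(s)f)$. Then
\[
\Psi_0^*\theta\simeq\theta_M+\tfrac12\Omega(df+Af,f),\qquad A=P_cT_\phi^{-1}(\xi T_\phi+dT_\phi)P_c .
\]
\end{lemma}

\proof Write $\Psi_0=\phi+u$ on $G\times Y\times V_c$, with $u=gT_\phi f$. Since $\Omega(d\phi,u)=0$,
\[
\Psi_0^*\theta=\phi^*\theta+\tfrac12\,d\,\Omega(u,\phi)+\tfrac12\Omega(du,u).
\]
The function $\Omega(u,\phi)$ is invariant and $gT_\phi$ is symplectic, which gives the formula. \qed

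\subsection{Symbols}

Let $\mathcal A$ be a finite dimensional manifold. We call $\U\subset\mathcal A\times\fg^*\times\Sc'$ \emph{open} if its trace on $\mathcal A\times\fg^*\times\Sigma_{-k}$ is open for every $k$.

\begin{definition}
A \emph{symbol} is a map on an open set $\U$, with values in $\Sc$ or in a finite dimensional manifold, which is $C^\infty$ on each of these traces. A map $(a,\varrho,u)\mapsto(a',\varrho',u')$ is \emph{admissible} if $a'$ is a symbol and, for symbols $\gamma\in G$ and $S\in\Sc$,
\begin{equation}\label{eq:adm}
u'=\gamma(u+S),\qquad\varrho'=\gamma\cdot\big(\varrho+\Pi'(u)S+\Pi(S)\big).
\end{equation}
Here $\langle\Pi'(u)S,\xi\rangle=\Omega(\xi u,S)$, which makes sense for all $u\in\Sc'$.
\end{definition}

The set $\U$ does not depend on any regularity index. We use the same terms when $u$ is restricted to $P_c\Sc'$.

By \eqref{eq:loss}, an admissible map is continuous on each $\Sigma_k$, and $C^j$ with a loss of $(j+1)d$ in the index. So a symbol composed with an admissible map is a symbol. For $u\in\X$ we have
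\begin{equation}\label{eq:defect}
\varrho'-\Pi(u')=\gamma\cdot(\varrho-\Pi(u)).
\end{equation}
Admissible maps are closed under composition. Indeed
\[
\gamma_2\big(\gamma_1(u+S_1)+S_2\big)=\gamma_2\gamma_1(u+S_1+\gamma_1^{-1}S_2),
\]
and the formula for $\varrho'$ follows from \eqref{eq:defect} for $u\in\Sc$, and then by density.

Setting $\varrho=\Pi(u)$, an admissible map \emph{induces} a map $(a,u)\mapsto(a',u')$. The induced map is continuous in $\X$ and sends smooth finite dimensional families in $\Sc$ to smooth families. By \eqref{eq:defect}, inducing is compatible with composition.

\begin{lemma}[Modulation]\label{lem:mod}
The map $\Psi_0$ is induced by an admissible map. Its restriction to $g=e^\xi$, $\xi\in\fp$, is a bijection from an open neighborhood of $0$ in $\fp\times Y\times P_c\Sc'$ onto an open neighborhood of $\Phi$ in $\Sc'$. The inverse is also induced by an admissible map.
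\end{lemma}

\proof The first claim holds because $T_\phi-1$ is smoothing. For $b=(\xi,s)$ put $\phi_b=e^\xi\phi(s)$ and $F_i(b,U)=\Omega(U-\phi_b,\partial_{b_i}\phi_b)$. Then $F(0,\Phi)=0$ and $\partial_bF(0,\Phi)$ is invertible. Take a small closed ball $\mathcal B$ around $0$ and a small $\epsilon>0$. The set
\[
\{U\in\Sc':\ \|F(\cdot,U)-F(\cdot,\Phi)\|_{C^1(\mathcal B)}<\epsilon\}
\]
is open. For $U$ in this set the contraction principle gives a unique zero $b(U)\in\mathcal B$, which is interior and nondegenerate. By the implicit function theorem in each $\Sigma_{-k}$, $b(U)$ is a symbol. Finally $f=T_\phi(s)^{-1}(e^{-\xi}U-\phi(s))$ has the form \eqref{eq:adm}. \qed

\section{Darboux Theorem}\label{sec:darboux}

In this section $\phi$ is any profile, and the Hamiltonian plays no role. We want to turn the form of Lemma \ref{lem:coupling} into the model form \eqref{eq:model} with $v=(w,z,f)$, which is
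\begin{equation}\label{eq:Theta0}
\Theta_0=\theta_M+\tfrac12\Omega(df+\xi_\fk f,f).
\end{equation}

\subsection{Search of a vector field}

On $G\times Y$ consider three 1-forms whose values are operators in $V_c$:
\[
A_0=\xi_\fk,\qquad A_1=P_c\,\xi P_c,\qquad A_2=A\ \text{ from Lemma \ref{lem:coupling}}.
\]
They are $G$-invariant and $K$-equivariant, and $A_j^\dagger=-A_j$. Each takes the value $-\eta$ on the vertical vector $(\xi,\dot s)=(-\eta,\eta s)$, $\eta\in\fk$. Define $A_t$ by linear interpolation on $[0,1]$ and on $[1,2]$. Then
\[
A_t=P_c\,a_t(\xi)P_c+b_t,\qquad a_t(\xi)=\xi_\fk+\min(t,1)\,\xi_\fp ,
\]
where $b_t=\max(t-1,0)(A_2-A_1)$ is smoothing. Put
\[
D_tf=df+A_tf,\qquad\Theta_t=\theta_M+\tfrac12\Omega(D_tf,f),\qquad\omega_t=-d\Theta_t .
\]
The forms $\Theta_t$ are invariant under $G$ and $K$ and vanish on vertical vectors. Lemma \ref{lem:coupling} says that $\Psi_0^*\theta\simeq\Theta_2$.

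Since $\Omega(f_1,A_tf_2)$ is symmetric in $f_1,f_2$, differentiation gives
\[
\omega_t(X_1,X_2)=\omega_M(X_1,X_2)+\tfrac12\Omega\big(f,\mathcal F_t(X_1,X_2)f\big)+\Omega\big(D_tf(X_1),D_tf(X_2)\big),
\]
where $\mathcal F_t(X_1,X_2)=dA_t(X_1,X_2)+[A_t(X_1),A_t(X_2)]$. As $P_d$ and $b_t$ are smoothing,
\[
\mathcal F_t(X_1,X_2)=P_c\big([a_t\xi_1,a_t\xi_2]-a_t[\xi_1,\xi_2]\big)P_c+C_t(X_1,X_2)
\]
with $C_t$ smoothing. For $t\le1$, $C_t$ depends only on $t,\xi_1,\xi_2$.

We now replace $\Pi(f)$ by an independent variable $\varrho$. For $X_i=(\xi_i,\dot s_i)\in\fp\times Y$ put
\begin{align*}
\Gamma_t(X_1,X_2)&=\omega_M(X_1,X_2)-\big\langle\varrho,[a_t\xi_1,a_t\xi_2]-a_t[\xi_1,\xi_2]\big\rangle+\tfrac12\Omega\big(f,C_t(X_1,X_2)f\big),\\
\alpha_t(X_2)&=\begin{cases}\langle\varrho,\xi_2\rangle&\text{on }[0,1],\\ \frac12\Omega\big((A_2-A_1)(X_2)f,f\big)&\text{on }[1,2].\end{cases}
\end{align*}
These are symbols in $(s,\varrho,f)$. For $\varrho=\Pi(f)$ we have $\alpha_t=\partial_t\Theta_t$.

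At $(s,\varrho,f)=0$ the form $\Gamma_t$ equals $\omega_M$. So it is nondegenerate for all $t$ on an open neighborhood of $0$. There we define the symbol $X_t=(\xi_t,\dot s_t)\in\fp\times Y$ by
\begin{equation}\label{eq:moser}
\Gamma_t(X_t,\cdot)=\alpha_t ,
\end{equation}
and we consider the system
\begin{equation}\label{eq:system}
g^{-1}\dot g=\xi_t,\qquad\dot s=\dot s_t,\qquad\dot f=-A_t(X_t)f .
\end{equation}

\begin{lemma}\label{lem:field}
For $f\in V_c$ and $\varrho=\Pi(f)$, the vector field $\widehat X_t$ of \eqref{eq:system} satisfies $\omega_t(\widehat X_t,\cdot)=\partial_t\Theta_t$.
\end{lemma}

\proof We have $D_tf(\widehat X_t)=0$. So on vectors with $\xi\in\fp$ the identity is \eqref{eq:moser}. On vertical vectors both sides vanish. \qed

\subsection{Flows}

The last equation in \eqref{eq:system} has the form $\dot f=\eta f+D$, for symbols $\eta=-a_t(\xi_t)\in\fg$ and $D\in\Sc$. We complete it with the equation that $\Pi(f)$ would satisfy.

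\begin{lemma}\label{lem:flow}
Let $Z,\eta,D$ be symbols on an open set, depending smoothly on $t\in[0,1]$. Consider
\begin{equation}\label{eq:ode}
\dot a=Z,\qquad\dot u=\eta u+D,\qquad\dot\varrho=\eta\cdot\varrho+\Pi'(u)D ,
\end{equation}
for curves which are $C^1$ in some $\Sigma_{-k}$. Solutions are unique, and the set of data whose solution exists on $[0,1]$ is open. On this set the flow is admissible, smoothly in $t$, and has an admissible inverse.
\end{lemma}

\proof Given a solution with data $(a_0,\varrho_0,u_0)$, define $\gamma$ by $\dot\gamma=\eta\gamma$, $\gamma(0)=1$, and put $S=\gamma^{-1}u-u_0$. Then $\dot S=\gamma^{-1}D\in\Sc$, and the derivative of $\gamma^{-1}\cdot\varrho$ is $\Pi'(u_0+S)\dot S$. So $(\varrho,u)$ is the image of $(\varrho_0,u_0)$ under \eqref{eq:adm}. Hence \eqref{eq:ode} is equivalent to
\[
\dot a=Z,\qquad\dot\gamma=\eta\gamma,\qquad\dot S=\gamma^{-1}D,\qquad\gamma(0)=1,\quad S(0)=0,
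\]
where the arguments $(\varrho,u)$ on the right are given by \eqref{eq:adm}.

Fix $k\ge0$ and $l\ge k+d$. By \eqref{eq:loss} this is a $C^\infty$ differential equation on an open subset of $\mathcal A\times G\times\Sigma_l$, with parameters $(\varrho_0,u_0)\in\fg^*\times\Sigma_{-k}$. Along any solution, $\dot S$ is continuous with values in $\Sc$. Therefore the solution and its lifespan do not depend on $k$ and $l$. The standard theory in Banach spaces gives uniqueness and openness, and shows that $a,\gamma,S$ are symbols. The inverse is the backward flow. \qed

\subsection{Darboux Theorem: end of the proof}

\begin{theorem}\label{th:darboux}
Let $\phi$ be a profile. There are a $K$-invariant open neighborhood $\U$ of $0$ in $Y\times\fg^*\times P_c\Sc'$, and symbols $\gamma\in G$ and $S\in\Sc$ on $\U$, such that
\begin{equation}\label{eq:Psi}
\Psi[g,s,f]=g\,\gamma(s,\Pi(f),f)\,\big(f+S(s,\Pi(f),f)\big)
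\end{equation}
is well defined on
\[
\mathcal M=\big\{[g,s,f]\in G\times_K(Y\times P_c\X):\ (s,\Pi(f),f)\in\U\big\}
\]
and has the following properties.
\begin{itemize}
\item[(1)] $\Psi:\mathcal M\to\X$ is a $G$-equivariant local homeomorphism with $\Psi[1,0,0]=\Phi$. Its local inverses are induced by admissible maps.

\item[(2)] For $f\in V_c$ we have $\Psi^*\theta\simeq\Theta_0$, so that $\Psi^*\Omega$ is the form \eqref{eq:omega} with $v=(w,z,f)$. On all of $\mathcal M$,
\[
\Pi\circ\Psi=g\cdot p,\qquad p=\mu+\nu+\Pi_K(w,z,f).
\]

\item[(3)] For fixed $(s,\varrho)$, the map $f\mapsto\gamma(f+S)$ has at $f=0$ the same value and the same derivative as
\[
f\mapsto g'\big(\phi(s')+T_\phi(s')\,\mathcal Tf\big),\qquad s'=(\nu',w,z).
\]
Here $g'\in G$, $\nu'\in\fm^*$ and the regular family $\mathcal T$ of operators in $V_c$ are smooth functions of $(\nu,\varrho,\Pi_K(w,z))$ alone. For $\varrho=0$ they equal $1$, $\nu$ and $1$.
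\end{itemize}
\end{theorem}

\proof Apply Lemma \ref{lem:flow} to \eqref{eq:system}, on $[0,1]$ and then on $[1,2]$. The vector field vanishes at $(s,\varrho,f)=0$. So the flow $\mathfrak F^t$ exists up to $t=2$ on an open set containing these points. It preserves $P_c\Sc'$, and by uniqueness it commutes with $G$ and $K$. Set $\Psi=\Psi_0\circ\mathfrak F^2$.

Shrink the domain so that $\mathfrak F^2$ takes $(s,f)$ into the set where Lemma \ref{lem:mod} applies with $\xi=0$. Then intersect it with all its images under $K$; it stays open because $K$ is compact. By Lemma \ref{lem:mod} and equivariance, $\Psi_0$ is a local homeomorphism near each point reached. This gives \eqref{eq:Psi} and (1).

For (2), take a smooth curve $c(\tau)$ in the domain with $f\in V_c$ and $\varrho=\Pi(f)$. Put $c(t,\tau)=\mathfrak F^t(c(\tau))$. On each of the two time intervals this is a smooth surface of Schwartz functions, on which $\varrho=\Pi(f)$. Ordinary calculus gives
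\[
\partial_t\big[\Theta_t(\partial_\tau c)\big]=(\partial_t\Theta_t)(\partial_\tau c)-\omega_t(\partial_tc,\partial_\tau c)+\partial_\tau\big[\Theta_t(\partial_tc)\big].
\]
The first two terms on the right cancel by Lemma \ref{lem:field}. Hence
\[
(\mathfrak F^2)^*\Theta_2=\Theta_0+d\int_0^2\Theta_t(\widehat X_t)\circ\mathfrak F^t\,dt ,
\]
and the integral is $G$-invariant. With Lemma \ref{lem:coupling} this proves $\Psi^*\theta\simeq\Theta_0$. The formula for $\Pi\circ\Psi$ extends to $\mathcal M$ by density.

For (3), note that the system is invariant under $f\to-f$. So along the flow $(g,s,\varrho)$ is an even function of the initial $f$, while $f$ is an odd one. On $[1,2]$ the symbol $X_t$ vanishes to second order at $f=0$. So this part of the flow is the identity to first order at $f=0$.

On $[0,1]$, test \eqref{eq:moser} against variations of $(w,z)$. Since $\xi_t\in\fp$ annihilates $\Pi_K$, formula \eqref{eq:omega} gives $\dot w=\dot z=0$. In the remaining equations $(w,z)$ appears only through the constant $\Pi_K(w,z)$ in $p$. Thus $\mathfrak F^1$ is the flow of a system in $(g,\nu,\varrho,f)$ depending smoothly on this parameter. Let $g'$ and $\nu'$ be the values at $t=1$ for the data $g=1$, $f=0$. Let $\mathcal T$ be the derivative of the last component with respect to $f$ at $f=0$. By \eqref{eq:adm}, $\mathcal T$ is a group element times the identity plus a smoothing family, so it is regular. For $\varrho=0$ and $f=0$ we have $X_t=0$, which gives the last assertion. \qed

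\section{Pullback of the Hamiltonian}

By the invariance of $E$, the new Hamiltonian is
\begin{equation}\label{eq:h}
H=E\circ\Psi=h(s,\Pi(f),f),\qquad h(s,\varrho,f)=E\big(f+S(s,\varrho,f)\big).
\end{equation}
So $H$ is as smooth in $\X$ as $E$ is, although $\Psi$ is in general only continuous there.

\begin{lemma}\label{lem:jet}
With the notation of Theorem \ref{th:darboux},
\[
h(s,\varrho,0)=E_\phi(s'),\qquad\partial_fh(s,\varrho,0)f=\Omega\big(\mathcal T^\dagger R_\phi(s'),f\big).
\]
\end{lemma}

\proof We have $h=E(\gamma(f+S))$. Use Theorem \ref{th:darboux}(3) and the identity $dE(\phi)T_\phi f=\Omega(R_\phi,f)$, which follows from \eqref{eq:split}. \qed

\begin{remark}\label{rem:semilinear}
Let $E=\frac12\langle\mathcal DU,U\rangle+\int F(U)\,dx$ with $F(0)=0$ and $F'(0)=0$. Taylor's formula gives
\begin{align*}
h={}&E(S)+dE(S)f+E(f)\\
&+\int_{\R^n}\int_{[0,1]^2}(1-t)\,F'''(\tau S+tf)(S,f,f)\,dt\,d\tau\,dx .
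\end{align*}
The sum of the first two terms is a symbol. Therefore $h$ is the sum of the two terms in Lemma \ref{lem:jet}, of $E(f)$, of a symbol vanishing to second order at $f=0$, and of an integral which is at least quadratic in $f$ and has a Schwartz factor. Expanding the integrand in $f$ gives localized remainders of the kind listed in \cite[Lemma 5.4]{Cu0}.
\end{remark}

By \eqref{eq:omega}, Hamilton's equations for $H$ in the variables $(g,\nu,v)$, with $v=(w,z,f)$ and $\xi=g^{-1}\dot g$, are
\begin{equation}\label{eq:ham}
\xi_\fm=\partial_\nu H,\qquad\langle\dot\nu,\eta\rangle=\langle p,[\xi,\eta]\rangle\quad(\eta\in\fp),\qquad\dot v+\xi_\fk v=X_H .
\end{equation}
Here $X_H$ is the Hamiltonian field in $v$ for the constant form $\Omega$. Its $f$ component is
\begin{equation}\label{eq:feq}
P_c\big[X_E(f+S)+(\partial_\varrho h)f+(\partial_fS)^\dagger X_E(f+S)\big].
\end{equation}
In this formula $\partial_\varrho h\in\fg$ and the last term is a Schwartz function. So the equation for $f$ keeps its semilinear form.

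\begin{theorem}\label{th:dyn}
Let $U\in C(I,\X)$ solve $\dot U=X_E(U)$ in $\Sc'$, with $\Pi(U(t))$ constant. Let $c:I\to\mathcal M$ be continuous with $\Psi\circ c=U$. Then $c$ has a representative $(g,s,f)$ which is $C^1$ with values in $G\times Y\times\Sigma_{-k}$ for some $k$, and which solves \eqref{eq:ham} with $\xi_\fk=0$.
\end{theorem}

\proof Locally $c(t)$ is represented by $\sigma(\Pi(U(t)),U(t))$, where $\sigma$ is the $(g,s,f)$ part of an admissible map. By (A3), $U\in C^1(I,\Sigma_{-k_0})$. Since $\Pi(U(t))$ is constant, this representative is $C^1$ with values in $G\times Y\times\Sigma_{-k_0-2d}$. Its velocity is $\mathcal V(U(t))$, where
\[
\mathcal V(U)=\partial_U\sigma(\Pi(U),U)\,X_E(U).
\]
The map $\mathcal V$ is defined and continuous on an open subset of $\X$.

For $U\in\Sc$ we have $\Pi'(U)X_E(U)=0$. So $\mathcal V(U)$ is the image of $X_E(U)$ under the differential of a right inverse of $\Psi$. By Theorem \ref{th:darboux}(2), the vector $\mathcal V(U)$ then satisfies \eqref{eq:ham}. By \eqref{eq:feq} and (A3), all terms in \eqref{eq:ham} depend continuously on $U\in\X$, with values in a fixed $\Sigma_{-k}$. By density $\mathcal V(U)$ satisfies \eqref{eq:ham} for $U\in\X$.

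Finally, act on the representative by the curve $\mathsf k(t)\in K$ which solves $\mathsf k^{-1}\dot{\mathsf k}=\xi_\fk$. This preserves \eqref{eq:ham} and makes $\xi_\fk=0$. The resulting local representatives are unique up to constants in $K$, so they can be joined. \qed

\section{Spectral coordinates associated to $\Hc$}\label{sec:spec}

Let $L_{ss}$ be the semisimple part of $L$. It commutes with $K$, and $L_{ss}^\dagger=-L_{ss}$. Choose a basis $z_1,\dots,z_{\mathbf n}$ of the complex valued linear forms on $V_1$ with $z_j\circ L_{ss}=\be_jz_j$. The \emph{frequency} of a monomial $y^\beta z^\alpha$ is $\alpha\cdot\be=\sum_j\alpha_j\be_j$. If an operator $A$ in $V_1$ commutes with $L_{ss}$, then $\Omega(Az,z)$ has frequency $0$. In particular
\begin{equation}\label{eq:freq0}
\Pi_K(z)\ \text{ has frequency }0 .
\end{equation}

\begin{lemma}\label{lem:diag}
There is a $K$-equivariant family of symplectic operators $T_0(y)$, with $T_0-1$ smoothing and $T_0(0)=1$, which maps $V_0$ onto the tangent space of $M_0$ at $\Phi_y$. In case {\rm(I)} it can be chosen so that $T_0^{-1}\Hc_yT_0$ preserves $V_0$, $V_c$ and each generalized eigenspace of $L$.
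\end{lemma}

\proof Lemma \ref{lem:kato}, applied to the $\Omega$-orthogonal projection $P_0(y)$ onto the tangent space, gives a family $T_a(y)$ with the first set of properties. This settles case (II).

In case (I), $\Hc'_y=T_a^{-1}\Hc_yT_a$ preserves $V_0$, and hence also $V_1\oplus V_c$. On the latter space $\Hc'_y-\zeta$ differs from
\[
A(y,\zeta)=(L-\zeta)\oplus P_c(\Hc_y-\zeta)P_c
\]
by a smoothing family vanishing at $y=0$. Let $\zeta$ be near a small circle around an eigenvalue $\be$ of $L$. By (L) and Lemma \ref{lem:kato}, for small $y$ the resolvent $(\Hc'_y-\zeta)^{-1}$ exists on $V_1\oplus V_c$ and differs from $A^{-1}$ by a smoothing family. The second summand of $A^{-1}$ is holomorphic inside the circle. So the operators
\[
Q_\be(y)=-\frac1{2\pi\im}\oint(\Hc'_y-\zeta)^{-1}(1-P_0(0))\,d\zeta
\]
are smoothing. By the resolvent identity they are mutually annihilating projections commuting with $\Hc'_y$. Moreover $Q_\be^\dagger=Q_{-\be}$, $\overline{Q_\be}=Q_{\bar\be}$, and $Q_\be(0)$ is the spectral projection of $L$.

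Apply Lemma \ref{lem:kato} to $P_0(0)$, the $Q_\be(y)$ and the complementary projection. If $T_b$ is the resulting family, take $T_0=T_aT_b$. \qed

\medskip
We now treat the two cases together. In case (I) put $s_0=y$ and $s_1=z$. In case (II) put $s_1=s$; there is no variable $s_0$, and $\lambda(s_0)$, $\Hc_{s_0}$ mean $\lambda_0$, $\Hc$. An invariant or equivariant object on $M$ is $O_j$ if its value at $[1,s]$ vanishes to order $j$ at $s_1=0$, for $s_0$ near $0$.

Let $j\ge2$. Since $P_\phi$ and $T_\phi$ depend smoothly on the first derivatives of $\phi$,
\begin{equation}\label{eq:PT}
\phi'-\phi=O_j\quad\Longrightarrow\quad P_{\phi'}-P_\phi=O_{j-1},\quad T_{\phi'}-T_\phi=O_{j-1}.
\end{equation}
Let $\kappa$ be the time one map of an invariant, possibly time dependent, vector field which is $O_j$. For an equivariant map $F$, integration along the flow gives $F\circ\kappa-F=O_j$, and
\begin{equation}\label{eq:comp}
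F=O_i,\quad i\ge1\quad\Longrightarrow\quad F\circ\kappa-F=O_{i+j-1}.
\end{equation}
The equivariant map $P_\phi X_E(\phi)$ is composed with $\kappa$ when $\phi$ is. So by \eqref{eq:PT} and \eqref{eq:comp},
\begin{equation}\label{eq:Rcomp}
R_\phi=O_2\quad\Longrightarrow\quad R_{\phi\circ\kappa}=R_\phi+O_{j+1}.
\end{equation}

\begin{lemma}\label{lem:moser}
Let $\phi:M\to\Sc$ be equivariant with $\phi^*\theta\simeq\theta_M+\alpha$, where $\alpha$ is invariant and $\alpha=O_2$. Then $(\phi\circ\kappa)^*\theta\simeq\theta_M$, where $\kappa$ is the time one map of an invariant field which is $O_j$ for every $j$ such that $\alpha=O_j$.
\end{lemma}

\proof Put $\theta_t=\theta_M+t\alpha$. Since $d\alpha$ vanishes at $s=0$, the equation $-d\theta_t(X_t,\cdot)=\alpha$ defines an invariant field near $s=0$. It vanishes to the same order as $\alpha$. Its flow satisfies $\partial_t(\kappa_t^*\theta_t)=d(\theta_t(X_t)\circ\kappa_t)\simeq0$. \qed

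\medskip
We call a profile \emph{adapted} if $\phi=\Phi_y+T_0(y)z+O_2$.

\begin{lemma}\label{lem:first}
Adapted profiles exist, and each of them has the following properties.
\begin{itemize}
\item[(1)] At $[1,s]$ the field $X_{E_\phi}$ is represented by
\[
\xi=\lambda(s_0)+O_1,\qquad\dot s_0=O_2,\qquad\dot s_1=\mathcal L(s_0)s_1+O_2 .
\]
The matrix $\mathcal L(s_0)$ does not depend on $\phi$. It commutes with $L_{ss}$, extended by $0$ to the $y$ variables in case {\rm(II)}, and $\mathcal L(0)-L_{ss}$ is nilpotent.
\item[(2)] $R_\phi=O_2$.
\item[(3)] The terms of $E_\phi$ of degree at most $2$ in $s_1$ have frequency $0$. In case {\rm(I)} there is no term of degree $1$.
\end{itemize}
\end{lemma}

\proof Let $\phi_1=\Phi_y+T_0(y)z$. The space $T_0(y)V_1$ is $\Omega$-orthogonal to the tangent space of $M_0$. So by \eqref{eq:M0} and the computation in Lemma \ref{lem:coupling},
\[
\phi_1^*\theta\simeq\theta_W+\tfrac12\Omega(dz+A'z,z)
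\]
for some matrix valued 1-form $A'$ on $G\times\fm^*\times W$. On the other hand $\theta_M=\theta_W+\frac12\Omega(dz+\xi_\fk z,z)$. The difference is $O_2$, and Lemma \ref{lem:moser} gives an adapted profile.

Now let $\phi$ be adapted. Fix $s_0$ and put $\lambda=\lambda(s_0)$ and $F=E-\Pi_\lambda$. Then $\phi(s_0,0)$ is a critical point of $F$. The linearization of $X_F$ there is $\Hc_{s_0}$. It preserves the tangent space of $\phi$, which is $T_0(y)V_d$ in case (I) and $V_d$ in case (II).

Since $\phi$ is a profile, the Hamiltonian field of $F\circ\phi$ is $X_{E_\phi}$ minus the generator of $\lambda$. Its linearization at $[1,s_0,0]$ is conjugated by $d\phi$ to the restriction of $\Hc_{s_0}$. In case (I) this gives (1) with $\mathcal L(y)=T_0^{-1}\Hc_yT_0|_{V_1}$, by Lemma \ref{lem:diag}. In case (II), $d\phi$ maps the $(\xi,y)$ directions onto $V_0$ and is the identity on $V_1$. So $\mathcal L$ is the direct sum of $L$ and of the nilpotent operator induced by $\Hc$ on $V_0/\fg\Phi$.

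Put $u=\partial_{s_1}\phi(s_0,0)s_1$. Then
\[
X_E(\phi(s))=\lambda\phi(s)+\Hc_{s_0}u+O_2 .
\]
The first term is tangent at $s$ and the second is tangent at $(s_0,0)$. This proves (2). Finally, with $p=\mu+\nu+\Pi_K(w,z)$,
\[
E_\phi(s)=\langle p,\lambda\rangle+F(\phi(s_0,0))+\tfrac12\Omega(\Hc_{s_0}u,u)+O_3 .
\]
The quadratic form is $\frac12\Omega(\mathcal L(y)z,z)$ in case (I). In case (II) it is $\frac12\Omega(Lz,z)$ plus a function of $y$. Together with \eqref{eq:freq0} this proves (3). \qed

\section{Birkhoff normal forms}

\subsection{Homological equations}

\begin{definition}
A scalar polynomial in $s_1$ is \emph{resonant} if all its monomials have frequency $0$. A polynomial with coefficients in $V_c$ is \emph{resonant} if all its monomials have frequency in $\sigma_c$.
\end{definition}

Let $\mathcal P_{r,\zeta}$ be the space of homogeneous polynomials in $s_1$ of degree $r$ and frequency $\zeta$. For an adapted profile put
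\[
\Lambda(s_0)q=\partial_{s_1}q\cdot\mathcal L(s_0)s_1,\qquad
\Hc^c(s_0)=T_\phi(s_0,0)^{-1}\Hc_{s_0}T_\phi(s_0,0)\big|_{V_c}.
\]
By Lemma \ref{lem:first}, $\Lambda(s_0)$ preserves $\mathcal P_{r,\zeta}$, and $\zeta$ is the only eigenvalue of $\Lambda(0)$ there.

\begin{lemma}\label{lem:hom}
Fix $r$ and $\zeta_0$, and let $s_0$ be small.

{\rm(1)} If $\zeta_0\ne0$, then $\Lambda(s_0)$ is invertible on $\mathcal P_{r,\zeta_0}$.

{\rm(2)} If $\zeta_0\notin\sigma_c$, then $\Hc^c(s_0)-\Lambda(s_0)$ is invertible on $V_c\otimes\mathcal P_{r,\zeta_0}$.

\noindent Both inverses send smooth functions of $s_0$ to smooth functions.
\end{lemma}

\proof Claim (1) is clear. For (2), the difference $\Hc^c(s_0)-P_c\Hc_{s_0}P_c$ is smoothing and vanishes at $s_0=0$. By Definition \ref{def:sigma} and Lemma \ref{lem:kato}, $(\Hc^c(s_0)-\zeta)^{-1}$ is a regular family near $(0,\zeta_0)$, holomorphic in $\zeta$. For a small circle around $\zeta_0$ and small $s_0$, the inverse in (2) is
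\[
\frac1{2\pi\im}\oint(\Hc^c(s_0)-\zeta)^{-1}\otimes(\zeta-\Lambda(s_0))^{-1}\,d\zeta .
\]
To check this, write $\Hc^c-\Lambda=(\Hc^c-\zeta)+(\zeta-\Lambda)$. \qed

\medskip
By uniqueness, real and $K$-equivariant right hand sides give real and $K$-equivariant solutions. The variable $\varrho$ does not occur in these equations.

\subsection{The Birkhoff normal forms}

\begin{proposition}\label{pr:profile}
There is an adapted profile $\phi$ such that, for every $r$, the terms of degree $r$ in $s_1$ of $E_\phi$ and $R_\phi$ are resonant for $s_0$ near $0$.
\end{proposition}

\proof We construct adapted profiles $\phi_r$, $r\ge2$, with $\phi_{r+1}-\phi_r=O_r$, such that $E_{\phi_r}$ is resonant through degree $r$ and $R_{\phi_r}$ through degree $r-1$. Lemma \ref{lem:first} provides $\phi_2$. Suppose that $\phi=\phi_r$ is given.

\smallskip
\emph{The terms of degree $r$ in $R_\phi$.} Let $B(s)\in V_c$ be $K$-equivariant and homogeneous of degree $r$ in $s_1$. Put $u=T_\phi B$ and $\phi'=\phi+u$. By the equivariance of $u$ and Lemma \ref{lem:first}(1),
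\[
du\,X_{E_\phi}=\lambda(s_0)u+T_\phi\Lambda B+O_{r+1}.
\]
Also $X_E(\phi')=X_E(\phi)+(\Hc_{s_0}+\lambda(s_0))u+O_{r+1}$. So by \eqref{eq:split},
\[
X_E(\phi')-d\phi'X_{E_\phi}=T_\phi\big(R_\phi+(\Hc^c-\Lambda)B\big)+O_{r+1}.
\]
The right hand side is $O_2$. Apply $T_{\phi'}^{-1}P_{\phi'}$, which annihilates the range of $d\phi'$, and use \eqref{eq:PT}. We get
\[
R_{\phi'}=R_\phi+(\Hc^c-\Lambda)B+O_{r+1}.
\]
By Lemma \ref{lem:hom}(2) we can choose $B$ so that $R_{\phi'}$ is resonant through degree $r$. The energy changes by
\[
E_{\phi'}-E_\phi=\Omega(R_\phi,B)+O_{2r}=O_{r+2}.
\]

Lemma \ref{lem:coupling} with $f=B(s)$ gives $\phi'^*\theta\simeq\theta_M+\frac12\Omega(dB+AB,B)$, and the last term is $O_{2r-1}$. Lemma \ref{lem:moser} then yields an adapted profile $\phi''=\phi'\circ\kappa$. Since $2r-1\ge r+1$, and by \eqref{eq:Rcomp},
\[
E_{\phi''}=E_\phi+O_{r+1},\qquad R_{\phi''}=R_{\phi'}+O_{r+1}.
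\]

\smallskip
\emph{The terms of degree $r+1$ in $E_{\phi''}$.} Let $\chi$ be an invariant function on $M$, homogeneous of degree $r+1$ in $s_1$. Its Hamiltonian field for $\omega_M$ is invariant and $O_r$. Its flow $\kappa^t$ satisfies $(\kappa^t)^*\theta_M\simeq\theta_M$. So $\phi_{r+1}=\phi''\circ\kappa^1$ is an adapted profile, and $R_{\phi_{r+1}}=R_{\phi''}+O_{r+1}$ by \eqref{eq:Rcomp}. By Lemma \ref{lem:first}(1),
\[
dE_{\phi''}X_\chi=-d\chi\,X_{E_{\phi''}}=-\Lambda\chi+O_{r+2}.
\]
Integrate along the flow, using \eqref{eq:comp} and $2r\ge r+2$. The result is
\[
E_{\phi_{r+1}}=E_{\phi''}-\Lambda\chi+O_{r+2}.
\]
By Lemma \ref{lem:hom}(1) we can choose $\chi$ so that this is resonant through degree $r+1$. This completes the induction.

\smallskip
\emph{Passage to all orders.} Write $\phi_r^*\theta=\theta_M+d\psi_r$, with $\psi_r$ invariant and $\psi_r(0)=0$. Then $d(\psi_{r+1}-\psi_r)=O_{r-1}$, so $\psi_{r+1}-\psi_r=O_r$. Thus the terms of degree $j$ in $s_1$ of $\phi_r$ and $\psi_r$ do not depend on $r>j$, as germs at $s_0=0$.

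Represent these germs by equivariant functions with compact support in $s_0$, and sum them by Borel's lemma. That is, multiply the term of degree $j\geq1$ by a $K$-invariant cutoff in $s_1$ of such small radius that its norm in $C^{j-1}$, with values in $\Sigma_j$ or $\R$, is at most $2^{-j}$. We obtain an equivariant $\phi_\infty$ and an invariant $\psi_\infty$ such that $\phi_\infty-\phi_r$ and $\psi_\infty-\psi_r$ are $O_r$ for every $r$.

The form $\phi_\infty^*\theta-\theta_M-d\psi_\infty$ is then $O_r$ for every $r$, on a neighborhood of $s_0=0$ depending on $r$. Lemma \ref{lem:moser} gives a profile $\phi$ with $\phi-\phi_r=O_r$ for every $r$. Hence $E_\phi-E_{\phi_r}=O_r$ and, by \eqref{eq:PT}, $R_\phi-R_{\phi_r}=O_{r-1}$. \qed

\medskip
We can now state the main result.

\begin{theorem}\label{th:main}
Assume {\rm(A1)--(A3)}, {\rm(B)}, and either {\rm(I)} with {\rm(L)}, or {\rm(II)}. There is a change of coordinates $\Psi$ of the form \eqref{eq:Psi}, satisfying Theorems \ref{th:darboux} and \ref{th:dyn}, with the following properties. Let $h$ be as in \eqref{eq:h}, and write the Taylor series in $z$
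\[
h(y,z,\varrho,0)\sim\sum_\alpha a_\alpha(y,\varrho)z^\alpha,\qquad
\partial_fh(y,z,\varrho,0)f\sim\sum_\alpha z^\alpha\,\Omega\big(b_\alpha(y,\varrho),f\big).
\]
All the $a_\alpha\in\C$ and $b_\alpha\in V_c\otimes\C$ are $C^\infty$ on one neighborhood of $(y,\varrho)=0$. In particular the $b_\alpha$ are Schwartz functions there.
\begin{itemize}
\item[(1)] In case {\rm(I)}, for every $\ell$ there is a neighborhood of $(y,\varrho)=0$ on which, for all $|\alpha|\le\ell$,
\begin{align*}
a_\alpha&\equiv0\quad\text{if }\ \alpha\cdot\be\ne0\ \text{ or }\ |\alpha|=1,\\
b_\alpha&\equiv0\quad\text{if }\ \alpha\cdot\be\notin\sigma_c\ \text{ or }\ |\alpha|\le1 .
\end{align*}

\item[(2)] In case {\rm(II)}, the $a_\alpha$ with $\alpha\cdot\be\ne0$ and the $b_\alpha$ with $\alpha\cdot\be\notin\sigma_c$ vanish to infinite order at $(y,\varrho)=0$.

\item[(3)] For $y=0$ and $f\in V_c$, the function $H-\langle p,\lambda_0\rangle$ has a critical point at $(z,f)=0$, with quadratic part $\frac12\Omega(Lz,z)+\frac12\Omega(\Hc f,f)$.
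\end{itemize}
\end{theorem}

\proof Apply Theorem \ref{th:darboux} to the profile of Proposition \ref{pr:profile}. Let $E_\alpha(y)$ and $R_\alpha(y)$ be the coefficients of $z^\alpha$ in $E_\phi$ and $R_\phi$. By Proposition \ref{pr:profile} and Lemma \ref{lem:first}, they have the vanishing properties claimed for $a_\alpha$ and $b_\alpha$.

By Lemma \ref{lem:jet} we must expand in $z$ the functions
\[
E_\phi(\nu',w,z)\quad\text{and}\quad\mathcal T^\dagger R_\phi(\nu',w,z).
\]
These are smooth on a fixed neighborhood of $(s,\varrho)=0$. The quantities $\nu'$ and $\mathcal T$ depend on $z$ only through $\Pi_K(z)$, which is quadratic and has frequency $0$ by \eqref{eq:freq0}.

It follows that $a_\alpha$ is a finite linear combination, with smooth coefficients, of derivatives of the $E_{\alpha'}$ with
\[
\alpha'\cdot\be=\alpha\cdot\be,\qquad|\alpha|-|\alpha'|\in\{0,2,4,\dots\}.
\]
These are evaluated at $y'=(\nu'(\nu,\varrho,\Pi_K(w)),w)$, which is a smooth function of $(y,\varrho)$ vanishing at $0$. Likewise $b_\alpha$ is a finite sum of regular families of operators applied to derivatives of the $R_{\alpha'}$ at $y'$, for the same $\alpha'$. This proves (1) and (2).

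For (3), Theorem \ref{th:darboux}(2) gives $H-\langle p,\lambda_0\rangle=(E-\Pi_{\lambda_0})\circ\Psi$ at $g=1$. By Theorem \ref{th:darboux}(3), $\Psi[1,0,z,f]=\Phi+z+f$ to first order. \qed

\begin{remark}\label{rem:compare}
The setting of \cite{Cu0} is $G=\R^{n_0}$ with $K$ trivial, $W=0$ and $y=\nu=\Pi-p_0$. Our $z_j$ are the $z_j$ and $\bar z_j$ of that paper. Its hypothesis (B1) gives (I), because the orbits are isotropic and $\Omega(J\Diamond_j\Phi_p,\partial_{p_k}\Phi_p)=\delta_{jk}$. Its hypotheses (A1), (A5), (B2), (C1), (C3), (L3) and (L5) are not used, nor is the assumption that the eigenvalues are imaginary. In the situation of Lemma \ref{lem:elliptic}, the normal form of \cite[Theorem 6.4]{Cu0} corresponds to $\nu=0$ and $\ell=2\mathbf N+1$ in (1), with the remainders of Remark \ref{rem:semilinear}.
\end{remark}

One would like the exact conclusion (1) to hold also without a manifold of solitary waves. This is false, already for the lowest coefficient.

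\begin{proposition}\label{pr:sharp}
There is a system satisfying {\rm(A1)--(A3)}, {\rm(B)} and {\rm(II)}, with $0\notin\sigma_c$, such that for no chart as in Theorem \ref{th:darboux} does $b_0(y,0)$ vanish for all small $y$.
\end{proposition}

\proof Take $n=N=1$, $\R^2=\C$ and $J=\im$. Write $U=\sum_{j\ge1}u_j\mathsf h_j$ in the Hermite basis. Let $G=\T$ act by $u_j\mapsto e^{\im j\tau}u_j$, so that $\Pi=\frac12\sum_jj|u_j|^2$. With $\delta=|u_1|^2-1$, put
\[
E=\frac{\delta^2}4+\frac12\sum_{j\ge2}|u_j|^2+\delta^2\,{\rm Re}\sum_{j\ge2}\frac{u_1^j\,\bar u_j}{j!}.
\]
The hypotheses hold with $\X=\Sigma_1$, $\Phi=\mathsf h_1$, $\lambda_0=0$ and $V_d=V_0=\C\mathsf h_1$. We have $\sigma_c=\{\pm\im\}$. There is no variable $z$, and $y=\nu$.

Suppose that $b_0(\nu,0)=0$ for small $\nu$. Then $dH=\partial_\nu H\,d\nu$ at $f=0$. So $U_\nu=\Psi[1,\nu,0]$ is a continuous family of solutions of $\nabla E=\lambda\nabla\Pi$, with $\Pi(U_\nu)=\frac12+\nu$, and with $\lambda$ continuous in $\nu$ and zero at $\nu=0$. In components,
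\[
\lambda=\delta\big(1+O(\|U-\Phi\|_{L^2})\big),\qquad(\lambda j-1)u_j=\frac{\delta^2u_1^j}{j!}\quad(j\ge2).
\]
If $\lambda=1/j$, the second equation gives $\delta=0$, and then the first gives $\lambda=0$. So $\lambda$ takes none of the values $1/j$, and by continuity $\lambda\le0$. Hence $\delta\le0$ and $|u_j|\le\delta^2/j!$. Then
\[
\Pi(U_\nu)\le\tfrac12+\tfrac\delta2+C\delta^4\le\tfrac12 ,
\]
which is false for $\nu>0$. \qed

\section{Systems of NLS and the Nonlinear Dirac Equation}

In the examples below (A2) holds because $\Sigma_k$ is an algebra for large $k$. The multipliers $\lambda(m)$ generate translations and phase rotations, so Lemma \ref{lem:elliptic} applies. Once (I) is checked, Theorem \ref{th:main}(1) therefore holds for any symmetric finite set of isolated eigenvalues of finite multiplicity, with no other spectral hypothesis.

\medskip
\textbf{Systems of Nonlinear Schr\"odinger equations.} Consider
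\[
\im U_t=-\Delta U+2F'(|U|^2)U,\qquad U(x)\in\C^N,\quad x\in\R^n .
\]
Here $F$ is smooth, $F(0)=F'(0)=0$, and the growth of $F$ is such that $E\in C^1(H^1)$. We take $G=\R^n\times U(N)$ and $\X=H^1$.

Suppose that the scalar equation has a smooth family of real standing wave profiles $\varphi_\omega\in\Sc$, with $\frac d{d\omega}\|\varphi_\omega\|_{L^2}^2\ne0$ at $\omega_0$. Let $\Phi=(\varphi_{\omega_0},0,\dots,0)$, so that $K=U(N-1)$. The $G$-orbits of the waves $(e^{\im\mathbf v\cdot x/2}\varphi_\omega,0,\dots,0)$ form a manifold $M_0$. Its tangent space at $\Phi$ is the $\Omega$-orthogonal sum of the symplectic tangent space of the scalar problem and of $\{0\}\times\varphi_{\omega_0}\C^{N-1}$. Thus (I) holds for every $N$.

\medskip
\textbf{The Nonlinear Dirac Equation.} Consider, with no symmetry constraint on $U:\R^3\to\C^4$, the equation
\[
\im U_t=D_mU-2F'(U\cdot\beta U^*)\beta U
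\]
of \cite[Sect.~7]{Cu0}. Let $e^{-\im\omega t}\varphi_\omega$ be a smooth family of standing waves in $\Sc$ of the usual form. Thus $\varphi_\omega$ has zero linear momentum and is an eigenvector, with eigenvalue $\frac12$, of the third component $J_3$ of the angular momentum. Lorentz boosts give traveling waves $\varphi_{\omega,\mathbf v}$. Assume that the Jacobian matrix $\mathsf D$ of charge and linear momentum with respect to $(\omega,\mathbf v)$ is invertible at $(\omega_0,0)$. Let $\Phi=\varphi_{\omega_0}$.

Take $G=(\R^3\rtimes SU(2))\times\T$ and $\X=\Sigma_2$. Consider the following three groups of vectors at $\Phi$: those generated by translations and phase, those generated by rotations around the first two axes, and the derivatives in $(\omega,\mathbf v)$. By $\Omega(\xi\Phi,\eta\Phi)=\Pi_{[\xi,\eta]}(\Phi)$, the matrix of $\Omega$ on them is
\[
\begin{pmatrix}0&0&\mathsf D\\0&\mathsf S&*\\-\mathsf D^T&*&*\end{pmatrix}.
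\]
The antisymmetric $2\times2$ block $\mathsf S$ has off-diagonal entries $\pm\frac12\langle J_3\Phi,\Phi\rangle\neq0$. So the matrix is invertible. Hence $K$ is the circle generated by $J_3-\frac12$, and the $G$-orbits of the $\varphi_{\omega,\mathbf v}$ form a ten dimensional manifold satisfying (I). Here the generators of the rotations are unbounded and do not commute, and the multipliers $\lambda(m)$ are not central for $\mathbf v\neq0$.

The weight in $\X$ is needed only to make the angular momentum continuous. To avoid it, take $G=\R^3\times\T$ and the same manifold. The direction of the spin is then the variable $w$, and the theorem holds with $\X=H^r$ for any $r>3/2$. In either version, eigenvalues embedded in the essential spectrum are left in $V_c$ and do not obstruct the normal form.

\end{document}
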